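\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Finite braid group orbits in arbitrary rank]{Finite orbits of the braid group on the monodromy of abelian schemes in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every rank $r$ and for any number of poles, the irreducible finite braid group orbits that come from abelian schemes and whose local monodromies are unipotent up to scalars. Middle convolution identifies them with the orbits of tuples of quadratic elements that generate a finite group and have scalar product. We prove that they have at most $2r+2$ poles, and that for $r\geq3$ only the pencils of hyperelliptic curves attain this bound. The reduction to finite groups and the bound hold for a wider class of local monodromies, which in rank two is the class treated by Lam, Landesman and Litt.
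\end{abstract}

\maketitle

\section{Introduction}

The Schlesinger equations describe the isomonodromic deformations of a Fuchsian system of rank $r$ with $n\geq 3$ distinct poles:
\[
\frac{{\rm d}Y}{{\rm d}x}=\sum_{k=1}^n\frac{\mathcal A_k}{x-a_k}\,Y,\qquad \sum_{k=1}^n\mathcal A_k=0 .
\]
For $r=2$ they reduce to the sixth Painlev\'e equation and to the Garnier systems. Once a standard basis of loops is fixed on $X_a:=\PP^1\setminus\{a_1,\dots,a_n\}$, the monodromy is a tuple
\begin{equation}\label{eq:tuple}
M=(M_1,\dots,M_n)\in\GL_r(\C)^n,\qquad M_1\cdots M_n=\I,
\end{equation}
defined up to simultaneous conjugation. Analytic continuation in $a$ acts on such tuples through the braid group $B_n$:
\[
\sigma_i:(\dots,M_i,M_{i+1},\dots)\mapsto(\dots,M_iM_{i+1}M_i^{-1},M_i,\dots).
\]
Under mild conditions on the exponents, algebraic solutions correspond to finite orbits of this action \cite{DM,Cou}.

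In rank two the finite orbits are now known. Lisovyy and Tykhyy \cite{LT} settled $n=4$. For $n=5$, Calligaris and Mazzocco \cite{CM} found $54$ exceptional orbits and Tykhyy \cite{Tyk} gave a full list. For arbitrary $n$ and Zariski dense monodromy in ${\rm SL}_2(\C)$ there are two general results:
\begin{enumerate}
\item If some $M_i$ has infinite order, a finite orbit is either one of Diarra's pull-backs \cite{Dia} or it comes from an abelian scheme. In the second case it is, up to a twist, the middle convolution of a finite reflection group. This is due to Lam, Landesman and Litt \cite{LLL}.
\item At most six of the $M_i$ are non-scalar. This was conjectured by Tykhyy and proved in \cite{LLL} and by Bronstein and Maret \cite{BM}.
\end{enumerate}
In higher rank there are results on rigid tuples \cite{Katz}, on tuples of Euclidean reflections \cite{Mic} and on fixed points in ${\rm PU}(2,1)$ \cite{BLM}. The authors of \cite{LLL} ask how far middle convolution accounts for the finite orbits of higher rank. The purpose of this paper is to prove counterparts of (1) and (2) in every rank.

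\begin{definition}
An irreducible tuple \eqref{eq:tuple} is \emph{of abelian type} if there are algebraically independent numbers $a_1,\dots,a_n\in\C$ and an abelian scheme $\pi:\mathcal J\to X_a$ such that $M$ is the monodromy, in some standard basis of loops, of a direct summand of $R^1\pi_*\C$. It is \emph{admissible} if moreover some $M_i$ has infinite order and all poles are isotypic.
\end{definition}

A pole is \emph{isotypic} when, for every Galois conjugate of $M$, each of the two Hodge bundles carries a single eigenvalue of the local monodromy (Definition \ref{df:iso}). This is automatic if $M_i$ is a scalar multiple of a unipotent matrix, and it is automatic if $r=2$. We write $\MC_\lambda$ for Katz's middle convolution, recalled in Section \ref{sec:mc}.

\begin{theorem}\label{thm:finite}
Let $M$ be admissible. Choose an eigenvalue $e_i$ of each $M_i$, and put $A_i=e_i^{-1}M_i$ and $\lambda=e_1\cdots e_n$. Then $\lambda\neq1$, the tuple $G=\MC_\lambda(A)$ generates a finite group, and $A\simeq\MC_{\lambda^{-1}}(G)$.
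\end{theorem}

For unipotent local monodromies, which is the case of nilpotent residues $\mathcal A_k$, this gives a complete classification. For a root of unity $\lambda$, consider the following two sets of irreducible $n$-tuples of arbitrary rank, taken up to conjugation:
\begin{itemize}
\item $\mathcal S_\lambda$ consists of the tuples $A$ of unipotent matrices $A_i\neq\I$ such that $A_1\cdots A_n=\lambda^{-1}\I$ and $(A_1,\dots,A_{n-1},\lambda A_n)$ is of abelian type.
\item $\mathcal T_\lambda$ consists of the tuples $G$ that generate a finite group and satisfy
\[
G_i\neq\I,\qquad (G_i-\I)(G_i-\lambda\I)=0,\qquad G_1\cdots G_n=\lambda\I .
\]
\end{itemize}

\begin{theorem}\label{thm:class}
The set $\mathcal S_1$ is empty. For $\lambda\neq1$, middle convolution is a $B_n$-equivariant bijection $\MC_\lambda:\mathcal S_\lambda\to\mathcal T_\lambda$. If $A$ has rank $r$, then $G=\MC_\lambda(A)$ has rank $R=\sum_i\rk(A_i-\I)-r$ and is of one of three types:
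\begin{enumerate}
\item[(I)] $R=1$ and $r=n-1$.
\item[(II)] $G$ generates an imprimitive group, and $\lambda=-1$.
\item[(III)] $G$ generates a primitive group, $2\leq R\leq3r$, and $\lambda$ has order at most $5$. For each $r$ there are finitely many such tuples, all $n$ taken together.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:bound}
An admissible tuple of rank $r$ contains at most $2r+2$ non-scalar matrices. The bound is attained for every even $r$. If it is attained and $r\geq3$, then $r$ is even and, after deleting the scalar matrices and rescaling the others, the tuple is the monodromy on $H^1$ of a pencil of hyperelliptic curves
\begin{equation}\label{eq:pencil}
w^2=P_0(z)-xP_1(z),
\end{equation}
where $P_0/P_1$ has degree $r+2$ and $2r+2$ distinct finite critical values.
\end{theorem}

\begin{corollary}\label{cor:av}
Let $a_1,\dots,a_n$ be algebraically independent, and let $\mathcal J\to X_a$ be an abelian scheme of relative dimension $g$ whose local monodromies are unipotent up to sign. Then at most $6g$ of them have infinite order, and at most $4g+2$ if the generic fibre is simple. Both bounds are sharp.
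\end{corollary}

For $r=2$, Theorem \ref{thm:finite} and the bound $6$ are results of \cite{LLL}. From that paper we take the plan of proving finiteness by showing that all Galois conjugates of a middle convolution are unitary. The use of isomonodromy to constrain Hodge bundles comes from \cite{LL}, and the link between algebraic solutions and finite reflection groups goes back to \cite{DM,Boa}.

Two further steps are needed in higher rank. First, the Hodge bundles are no longer line bundles. We show that the free motion of the poles forces each of them to be a sum of copies of a single line bundle. Second, the finite groups that appear need not be reflection groups, so the number of poles cannot be read off from the Shephard--Todd list. We use instead that $\MC_\lambda$ is congruent to the identity modulo $1-\lambda$. For $\lambda=-1$ this is the familiar agreement modulo $2$ of symmetric and skew-symmetric Picard--Lefschetz theory (see \cite{Jan}).

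We do not classify all finite orbits of higher rank: those that are not of abelian type, those with a pole that is not isotypic, and those whose local monodromies all have finite order are not covered. Theorem \ref{thm:bound}, Corollary \ref{cor:av} and item (III) depend on the classification of finite simple groups, through two generation theorems quoted in the Appendix.

\section{Hodge bundles}\label{sec:hodge}

By a \emph{variation of weight one} on a local system $\mathbb V$ we mean a holomorphic subbundle $\mathcal F$ of $\mathcal V=\mathbb V\otimes\cO$, together with a flat Hermitian form that is positive definite on $\mathcal F$ and negative definite on its orthogonal complement. We put $\mathcal Q=\mathcal V/\mathcal F$. For a small polydisc $S\subset\C^n$ centred at $a$, with coordinates $s_1,\dots,s_n$, we put
\[
\mathcal D=\bigcup_i\{x=s_i\}\subset\PP^1\times S,\qquad\mathcal X=(\PP^1\times S)\setminus\mathcal D .
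\]
Every local system on $X_a$ extends uniquely to $\mathcal X$.

\begin{lemma}\label{lm:spread}
Let $M$ be of abelian type, with some $M_i$ of infinite order, and let $\mathbb V$ be its local system on $X_a$.
\begin{enumerate}
\item[(i)] Up to conjugation, all $M_i$ lie in $\GL_r(\cO_E)$ for a number field $E$, and their eigenvalues are roots of unity. All Galois conjugates of $M$ are of abelian type on $X_a$.
\item[(ii)] For $S$ small enough, $\mathbb V$ carries a variation of weight one on $\mathcal X$ with $\mathcal F\neq0$ and $\mathcal Q\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) holds because $R^1\pi_*\C$ is semisimple, defined over $\Z$, and has quasi-unipotent local monodromy.

The scheme $\mathcal J$ and a polarization of it are defined over a finitely generated extension of $\Q(a_1,\dots,a_n)$. They therefore spread out over a variety $T$ with a morphism $T\to\C^n$ recording the poles. Since the $a_i$ are algebraically independent, this morphism is smooth at the point corresponding to $\mathcal J$. A local section through that point extends $\mathcal J$ to $\mathcal X$.

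By \cite[Proposition 1.13]{Del}, on each fibre $X_s$ the local system $\mathbb V$ carries a polarized complex variation of Hodge structure, unique up to a shift of the types. Moreover, its isotypic component in $R^1\pi_*\C$ is a subvariation of the form $\mathbb V\otimes H$, with $H$ a constant Hodge structure. Some $M_i$ is quasi-unipotent of infinite order, so $\mathbb V$ is not unitary and has at least two Hodge types. As $R^1\pi_*\C$ has only two, $H$ has just one. Thus any copy of $\mathbb V$ in $R^1\pi_*\C$ is a subvariation on each $X_s$, hence on $\mathcal X$, and both types occur in it.
\end{proof}

Fix a pole $a_i$ and a real number $\gamma$. Let $\mathcal V^\gamma$ and $\mathcal V^{>\gamma}$ be the logarithmic extensions of $\mathcal V$ whose residues have eigenvalues in $[\gamma,\gamma+1)$ and in $(\gamma,\gamma+1]$ respectively. By Schmid's theorems \cite{Sch}, $\mathcal F$ extends to subbundles $\mathcal F^\gamma$ and $\mathcal F^{>\gamma}$ of these, also in the family over $S$. Denote the quotients by $\mathcal Q^\gamma$ and $\mathcal Q^{>\gamma}$.

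We call $\gamma$ an \emph{exponent} of $\mathcal F$ if $\mathcal F^\gamma\neq\mathcal F^{>\gamma}$, and similarly for $\mathcal Q$. The eigenvalues of $M_i$ are the numbers $e^{-2\pi\sqrt{-1}\gamma}$, where $\gamma$ is an exponent of $\mathcal F$ or of $\mathcal Q$. Again by \cite{Sch}, the Jordan blocks of such an eigenvalue have size at most two, and they have size one unless $\gamma$ is an exponent of both bundles.

\begin{definition}\label{df:iso}
For $M$ as in Lemma \ref{lm:spread}, the pole $a_i$ is \emph{isotypic} if, for every Galois conjugate of $M$, each of $\mathcal F$ and $\mathcal Q$ has exactly one exponent modulo $\Z$ at $a_i$.
\end{definition}

At an isotypic pole, either $M_i$ is semisimple with two eigenvalues, or it has one eigenvalue and Jordan blocks of size at most two. With the notation of Theorem \ref{thm:finite}, it follows that
\begin{equation}\label{eq:quad}
(A_i-\I)(A_i-b_i\I)=0
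\end{equation}
for a root of unity $b_i$, and that $b_i=1$ if $M_i$ has infinite order.

We shall also need the following form of Zucker's theorem. Here and below, $j$ denotes the inclusion of a punctured sphere in $\PP^1$.

\begin{theorem}[\cite{Zuc}, see also \cite{DS}]\label{thm:zucker}
Let $\mathbb W$ be a variation of weight one on a punctured sphere, with quasi-unipotent local monodromy and Hodge bundle $\mathcal F_{\mathbb W}$. Then
\[
H^1(\PP^1,j_*\mathbb W)=H^{2,0}\oplus H^{1,1}\oplus H^{0,2},
\]
and the Hermitian form given by the cup product is definite on $H^{1,1}$. Moreover
\[
H^{2,0}(\mathbb W)=H^0(\PP^1,\mathcal F_{\mathbb W}^{>-1}\otimes\Omega^1_{\PP^1}),\qquad H^{0,2}(\mathbb W)=\overline{H^{2,0}(\overline{\mathbb W})}.
\]
\end{theorem}

\section{Restrictions imposed by isomonodromy}\label{sec:restr}

In this section we determine the Hodge bundles of an admissible tuple. At each pole choose an exponent $\alpha_i$ of $\mathcal F$ and an exponent $\beta_i$ of $\mathcal Q$ with
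\[
\alpha_i\leq\beta_i<\alpha_i+1,
\]
and put $\alpha=\sum\alpha_i$ and $\beta=\sum\beta_i$. Extend $\mathcal V$, $\mathcal F$ and $\mathcal Q$ to $\PP^1\times S$ by using $\mathcal V^{\alpha_i}$ along $x=s_i$. The connection induces an $\cO$-linear map
\[
\Theta:\mathcal F\to\mathcal Q\otimes\Omega^1_{\PP^1\times S}(\log\mathcal D).
\]
Let $\theta:F\to Q\otimes\Omega^1_{\PP^1}(\log D)$ be its restriction to the fibre $s=a$, where $D=\sum a_i$.

For subbundles $F'\subset F$ and $Q'\subset Q$, the parabolic degree of $F'\oplus Q'$ is
\[
\delta(F',Q')=\deg F'+\alpha\rk F'+\deg Q'+\beta\rk Q' .
\]
Since $\mathbb V$ is irreducible, Simpson's theorem \cite{Sim} (see also \cite[Proposition 4.1.4]{LL}) says that the parabolic Higgs bundle $(F\oplus Q,\theta)$ is stable of degree zero. Thus $\delta(F,Q)=0$, and
\begin{equation}\label{eq:stable}
\delta(F',Q')<0
\end{equation}
whenever $\theta(F')\subset Q'\otimes\Omega^1_{\PP^1}(\log D)$ and $0\neq F'\oplus Q'\neq F\oplus Q$.

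\begin{proposition}\label{prop:split}
There is an integer $c$ such that
\[
F\simeq\cO(c)^{\oplus\rk F},\qquad Q\simeq\cO(c-1)^{\oplus\rk Q},\qquad -c<\alpha\leq\beta<1-c .
\]
\end{proposition}

\begin{proof}
Write $F=\bigoplus_cF_c$ and $Q=\bigoplus_dQ_d$, where $F_c$ is a sum of copies of $\cO(c)$ and $Q_d$ is a sum of copies of $\cO(d)$. Apply \eqref{eq:stable} to $(0,Q_d)$ and to $(\bigoplus_{c'\neq c}F_{c'},Q)$. This gives
\begin{equation}\label{eq:signs}
d+\beta<0<c+\alpha\qquad\text{whenever }F_c\neq0\text{ and }Q_d\neq0 .
\end{equation}
As $\alpha\leq\beta$, every summand of the bundle $\Hom(F,Q)$ has degree $d-c\leq-1$. In particular this bundle has no non-zero global section.

Near $x=s_i$, the form $\Theta$ is a holomorphic multiple of ${\rm d}\log(x-s_i)$ plus a holomorphic form. Hence
\[
\varphi_i:=\Theta(\partial/\partial s_i)|_{s=a}
\]
is a section of $\Hom(F,Q)$ with at most a simple pole at $a_i$ and no other pole on $\PP^1$. A line bundle of degree at most $-2$ has no non-zero section of this kind. So the component of $\varphi_i$ from $F_c$ to $Q_d$ vanishes unless $d=c-1$.

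The vector field $\partial/\partial x+\sum_i\partial/\partial s_i$ is holomorphic on $\PP^1\times S$ and tangent to $\mathcal D$. Its contraction with $\Theta$ restricts to a global section of $\Hom(F,Q)$, which must vanish. Therefore
\[
\theta=-(\varphi_1+\dots+\varphi_n)\,{\rm d}x ,
\]
and each $F_c\oplus Q_{c-1}$ is invariant under $\theta$. The numbers $\delta(F_c,Q_{c-1})$ add up to zero, so by \eqref{eq:stable} only one of these bundles is non-zero. The inequalities follow from \eqref{eq:signs}.
\end{proof}

\section{Middle convolution}\label{sec:mc}

We use the matrix form of Katz's functor \cite{Katz} given by Dettweiler and Reiter \cite{DR1,DR2}. Let $A\in\GL(V)^n$ and $\lambda\in\C^*$. Define $C_k(\lambda)\in\GL(V^n)$ as the map that changes only the $k$-th component of $(v_1,\dots,v_n)$, replacing it by
\begin{equation}\label{eq:conv}
\lambda\sum_{i<k}(A_i-\I)v_i+\lambda A_kv_k+\sum_{i>k}(A_i-\I)v_i .
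\end{equation}
The subspaces $\mathcal K=\bigoplus_k\ker(A_k-\I)$ and $\mathcal L=\bigcap_k\ker(C_k(\lambda)-\I)$ are invariant. The tuple induced on $V^n/(\mathcal K+\mathcal L)$ is $\MC_\lambda(A)$. The construction commutes with Galois conjugation.

\begin{theorem}[\cite{Katz,DR1,DR2}]\label{thm:katz}
Let $A$ be irreducible, with at least two $A_i\neq\I$, and let $\lambda\neq1$.
\begin{enumerate}
\item[(i)] $\mathcal K\cap\mathcal L=0$, and $\mathcal L$ consists of the vectors $(A_2\cdots A_nv,\dots,A_nv,v)$ with $\lambda A_1\cdots A_nv=v$.
\item[(ii)] $\MC_\lambda(A)$ is irreducible and $\MC_{\lambda^{-1}}\MC_\lambda(A)\simeq A$. Up to conjugation, $\MC_\lambda$ commutes with the action of $B_n$.
\item[(iii)] Let $\mathbb A$ be the local system on $\C\setminus D$ with monodromy $A$, and let $\mathbb K_\lambda$ be the local system of rank one on $\C^*$ with monodromy $\lambda$. Then $\MC_\lambda(A)$ is the monodromy of the local system
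\[
y\mapsto H^1\big(\PP^1,j_*(\mathbb A\otimes\mathbb K_\lambda(x-y))\big),\qquad y\in\C\setminus D .
\]
\end{enumerate}
Statement {\rm(i)} holds for every tuple $A$.
\end{theorem}

\begin{lemma}\label{lm:local}
In the situation of Theorem \ref{thm:katz}, suppose that $A_1\cdots A_n=\lambda^{-1}\I$ and that \eqref{eq:quad} holds for all $i$. Put $r=\dim V$ and $k_i=\rk(A_i-\I)$. Then $G=\MC_\lambda(A)$ has rank $R=\sum k_i-r$, and
\[
G_1\cdots G_n=\lambda\I,\qquad(G_i-\I)(G_i-\lambda b_i\I)=0,\qquad\rk(G_i-\I)=k_i .
\]
\end{lemma}

\begin{proof}
The value of $R$ follows from Theorem \ref{thm:katz}(i). Put $u=\sum_i(A_i-\I)v_i$. By descending induction on $k$, the $k$-th component of $C_1(\lambda)\cdots C_n(\lambda)(v_1,\dots,v_n)$ is $\lambda v_k+\lambda A_{k+1}\cdots A_nu$. So this product equals $\lambda\I$ modulo $\mathcal L$.

The image of $C_i(\lambda)-\I$ lies in the $i$-th summand of $V^n$, on which $C_i(\lambda)$ acts as $\lambda A_i$. Modulo $\mathcal K$ this summand has dimension $k_i$, and by \eqref{eq:quad} the action on it is the scalar $\lambda b_i$. This proves the quadratic relation and $\rk(G_i-\I)\leq k_i$. Finally, the rank formula applied to $A\simeq\MC_{\lambda^{-1}}(G)$ reads $r=\sum\rk(G_i-\I)-R$. So all these inequalities are equalities.
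\end{proof}

The next lemma is the congruence mentioned in the Introduction.

\begin{lemma}\label{lm:cong}
Let $A\in\GL_r(\cO_E)^n$, and let the order of $\lambda\neq1$ be a power of a prime $\ell$. If an element $h$ of the group generated by $\MC_\lambda(A)$ has finite order prime to $\ell$, then $\rk(h-\I)\leq r$.
\end{lemma}

\begin{proof}
Write $h$ as a word in the generators, and let $w(\lambda)$ be the same word in the matrices $C_k(\lambda)$. The characteristic polynomial of $h$ divides that of $w(\lambda)$.

By \eqref{eq:conv}, each $C_k(1)$ is the identity on the kernel of $(v_i)\mapsto\sum(A_i-\I)v_i$, which has codimension at most $r$. So $w(1)$ has at most $r$ eigenvalues different from $1$, counted with multiplicity.

The matrices $C_k(\lambda)^{\pm1}$ and $C_k(1)^{\pm1}$ have algebraic integer entries. They are congruent modulo any prime $\mathfrak l$ above $\ell$, because $\lambda\equiv1\bmod\mathfrak l$. Hence at most $r$ eigenvalues of $h$ differ from $1$ modulo $\mathfrak l$. A root of unity of order prime to $\ell$ that is congruent to $1$ modulo $\mathfrak l$ equals $1$. Since $h$ is semisimple, the claim follows.
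\end{proof}

\section{Extracting the finite group}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We keep the notation of Section \ref{sec:restr}. Choose $\varepsilon_i\in\{\alpha_i,\beta_i\}$ with $e_i=e^{-2\pi\sqrt{-1}\varepsilon_i}$, and put $\varepsilon=\sum\varepsilon_i$. By Proposition \ref{prop:split},
\begin{equation}\label{eq:eps}
-c<\varepsilon<1-c .
\end{equation}
Thus $\lambda=e^{-2\pi\sqrt{-1}\varepsilon}\neq1$.

Fix $y\in\C\setminus D$. Let $\mathbb L_y$ be the unitary local system of rank one on $X_a\setminus\{y\}$ with monodromy $e_i^{-1}$ at $a_i$ and $\lambda$ at $y$. Put $\mathbb W=\mathbb V\otimes\mathbb L_y$. By Theorem \ref{thm:katz}(iii), $H^1(\PP^1,j_*\mathbb W)$ is the fibre at $y$ of the local system with monodromy $G$.

Let $L$ be the logarithmic extension of $\mathbb L_y\otimes\cO$ with residue $-\varepsilon_i$ at $a_i$ and $\varepsilon+c-1$ at $y$. By the residue theorem, $\deg L=1-c$. The exponents of the Hodge bundle of $\mathbb W$ are, modulo $\Z$,
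\[
\alpha_i-\varepsilon_i\in(-1,0]\ \text{ at }a_i,\qquad\varepsilon+c-1\in(-1,0)\ \text{ at }y,
\]
where we have used \eqref{eq:eps}. Consequently
\[
\mathcal F_{\mathbb W}^{>-1}=F\otimes L\simeq\cO(1)^{\oplus\rk F},
\]
and Theorem \ref{thm:zucker} gives $H^{2,0}(\mathbb W)=H^0(\cO(-1))^{\oplus\rk F}=0$.

This argument applies to every Galois conjugate of $(M,e_1,\dots,e_n)$. Applied to the complex conjugate, it gives $H^{0,2}(\mathbb W)=0$. So the cup product defines a definite Hermitian form on $H^1(\PP^1,j_*\mathbb W)$. This form is flat in $y$, because $\mathbb K_\lambda$ is unitary. Hence $G$ is unitary, and for the same reason so are all its Galois conjugates.

Enlarge $E$ so that it contains the $e_i$. The tuple $G$ preserves the image of $\cO_E^{nr}$ in $E^{nr}/(\mathcal K+\mathcal L)$, which is a lattice. A group that preserves an $\cO_E$-lattice and is bounded in every complex embedding of $E$ is finite. The last assertion is Theorem \ref{thm:katz}(ii).
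\end{proof}

\begin{proof}[Proof of the bijection in Theorem \ref{thm:class}]
If $A\in\mathcal S_\lambda$, then $(A_1,\dots,A_{n-1},\lambda A_n)$ is admissible, with $e=(1,\dots,1,\lambda)$ and all $b_i=1$. Theorem \ref{thm:finite} and Lemma \ref{lm:local} show that $\lambda\neq1$, that $\MC_\lambda(A)\in\mathcal T_\lambda$, and that its rank is as stated.

Conversely, let $G\in\mathcal T_\lambda$ and $A=\MC_{\lambda^{-1}}(G)$. Apply Lemma \ref{lm:local} to $G$, with parameter $\lambda^{-1}$ and all $b_i=\lambda$. It shows that the $A_i$ are unipotent, different from $\I$, and have product $\lambda^{-1}\I$. Take any $a$ with algebraically independent coordinates. Let $\mathbb G$ be the local system of $G$ on $\C\setminus D$, and let $\mathbb V$ be that of $(A_1,\dots,A_{n-1},\lambda A_n)$ on $X_a$. The local system
\[
\mathbb G(x)\otimes\mathbb K_{\lambda^{-1}}(x-y)\otimes\mathbb K_\lambda(y-a_n)
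\]
on $\{(x,y)\in(\C\setminus D)^2:x\neq y\}$ has finite monodromy, so it is trivialized by a finite \'etale cover. Compactifying the fibres of this cover over the $y$-line gives a family of smooth projective curves, possibly disconnected. By Theorem \ref{thm:katz}(iii), $\mathbb V$ is a summand of the first cohomology of its relative Jacobian.

The isotypic components of the Galois conjugates of $\mathbb V$ add up to a rational subvariation, which defines an abelian scheme over $\C\setminus D$. Its monodromy at $\infty$ is trivial, so it extends to $X_a$ by the N\'eron--Ogg--Shafarevich criterion. Thus $A\in\mathcal S_\lambda$. By Theorem \ref{thm:katz}(ii), the two maps are equivariant and inverse to each other.
\end{proof}

The division into three types is proved at the end of the next section.

\section{Counting the poles}\label{sec:count}

Let $M$ be admissible of rank $r\geq2$, let $A$ and $G$ be as in Theorem \ref{thm:finite}, and let $\Gamma\subset\GL(U)$ be the finite irreducible group generated by $G$. We delete the indices for which $M_i$ is scalar, since for them $A_i=\I$ and $G_i=\I$. From now on $n$ is the number of non-scalar $M_i$. With $\zeta_i=\lambda b_i$, Lemma \ref{lm:local} gives
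\begin{equation}\label{eq:data}
\begin{gathered}
(G_i-\I)(G_i-\zeta_i\I)=0,\qquad G_1\cdots G_n=\lambda\I,\\
1\leq k_i=\rk(G_i-\I)\leq r,\qquad\sum_ik_i=R+r,
\end{gathered}
\end{equation}
where $R=\dim U$. Moreover $\zeta_i=\lambda$ for at least one $i$, because some $M_i$ has infinite order.

\subsection{Imprimitive groups}

\begin{lemma}\label{lm:imprim}
Suppose that $\Gamma$ permutes the summands of a decomposition $U=U_1\oplus\dots\oplus U_m$ with $m\geq2$. Then some $\zeta_i$ equals $-1$, and $n\leq2r+2$. If $n=2r+2$, then $m=r+2$, the summands are lines, and each $G_i$ is an involution that exchanges two of them and fixes the others pointwise.
\end{lemma}

\begin{proof}
The action on the summands is transitive, so they have a common dimension $d$. On the sum of the summands in a cycle of $G_i$ of length $\nu$, the spectrum of $G_i$ is invariant under multiplication by the $\nu$-th roots of unity. By \eqref{eq:data}, $\nu\leq2$. If $\nu=2$, then $\zeta_i=-1$ and the cycle contributes $d$ to $k_i$. Thus $G_i$ induces a product of $t_i$ disjoint transpositions, and
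\[
k_i=dt_i+k_i',
\]
where $k_i'$ is the rank of $G_i-\I$ on the sum of the summands that it preserves. By transitivity some $t_i$ is positive, which proves the first claim.

The induced permutations have trivial product. They define a connected cover of $\PP^1$ of degree $m$ and of some genus $\gamma$, and the Riemann--Hurwitz formula gives $\sum t_i=2m-2+2\gamma$. With $K'=\sum k_i'$ we obtain
\[
r=\sum k_i-md=d(m-2+2\gamma)+K',\qquad n\leq\sum(t_i+k_i')=2m-2+2\gamma+K' .
\]
Therefore
\[
2r+2-n\geq2(d-1)(m-2)+(4d-2)\gamma+K'\geq0 .
\]
If $n=2r+2$, then $\gamma=K'=0$, all $t_i=1$ and $(d-1)(m-2)=0$. As $r=d(m-2)>0$, we get $d=1$ and $m=r+2$.
\end{proof}

\subsection{Primitive groups}

If $\Gamma$ is primitive, Clifford's theorem shows that every normal subgroup acts on $U$ as a multiple of one irreducible representation. In particular, abelian normal subgroups consist of scalars.

\begin{lemma}\label{lm:prim}
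Suppose that $\Gamma$ is primitive and that some $G_i$ with $\zeta_i=\lambda$ is not scalar. Then $\lambda$ has order $2$, $3$, $4$ or $5$, and $R\leq3r$.
\end{lemma}

\begin{proof}
The first claim is a classical fact going back to Blichfeldt, and we recall the argument. Choose a $\Gamma$-invariant Hermitian metric. Any two conjugates of $G_i$ have the form $\I+(\lambda-1)P$ and $\I+(\lambda-1)P'$, where $P$ and $P'$ are orthogonal projections. So the group they generate has irreducible constituents of dimension at most two.

A constituent of dimension two gives a non-cyclic finite subgroup of ${\rm PGL}_2(\C)$ generated by two elements of the same order as $\lambda$. If this order is at least $6$ there is no such subgroup: $A_4$, $S_4$ and $A_5$ have no element of that order, and in a dihedral group all such elements lie in the rotation subgroup. In that case all conjugates of $G_i$ commute. They then generate an abelian normal subgroup that is not scalar, which is a contradiction.

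Thus the order of $\lambda$ is a power of a prime $\ell\in\{2,3,5\}$. By Lemma \ref{lm:three} in the Appendix, there are $h_1,h_2,h_3\in\Gamma$ of order prime to $\ell$ with no common non-zero fixed vector. By Lemma \ref{lm:cong}, $R\leq\sum\rk(h_i-\I)\leq3r$.
\end{proof}

\begin{lemma}\label{lm:refl}
In the situation of Lemma \ref{lm:prim}, suppose that $R\geq5$ and that $\Gamma$ contains a reflection, that is, an element $s$ with $\rk(s-\I)=1$. Then $R\leq r+1$.
\end{lemma}

\begin{proof}
Let $N$ be the normal subgroup generated by all reflections in $\Gamma$. It acts as a multiple of one irreducible representation. The multiplicity is one, since it divides $\rk(s-\I)$. By the Shephard--Todd classification \cite{ST} in rank $R\geq5$, either $N$ is a monomial group $G(m,p,R)$ with $m\geq2$, or it is listed in Table \ref{tb:elements}.

In the monomial case the diagonal subgroup is the solvable radical of $N$, because $R\geq5$. It is then an abelian normal subgroup of $\Gamma$ that is not scalar, which is impossible.

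In the other cases, Table \ref{tb:elements} gives an element $h\in N$ of order prime to $\ell$ with $\rk(h-\I)\geq R-1$. There ${\rm cox}(\Phi)$ is a Coxeter element of a root subsystem $\Phi$, and $\rk({\rm cox}(\Phi)-\I)$ is the rank of $\Phi$. The group ${\rm ST}_{33}$ has order divisible by $5$ and is defined over $\Q(\sqrt{-3})$, so an element of order $5$ has all four primitive fifth roots of unity as eigenvalues. The centre of ${\rm ST}_{34}$ has order $6$. Lemma \ref{lm:cong} now gives $R-1\leq r$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|}
\hline
$N$&$R$&$h$\\
\hline\hline
$S_{R+1}$&$\geq5$&a cycle of length $R$ or $R+1$\\
\hline
${\rm ST}_{33}$&$5$&$-\I$ if $\ell\neq2$; an element of order $5$ if $\ell=2$\\
\hline
${\rm ST}_{34}$&$6$&a scalar of order $2$ or $3$\\
\hline
$W(E_6)$&$6$&${\rm cox}(3A_2)$, of order $3$, or ${\rm cox}(D_5)$, of order $8$\\
\hline
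$W(E_7)$&$7$&$-\I$ if $\ell\neq2$; ${\rm cox}(A_6)$, of order $7$, if $\ell=2$\\
\hline
$W(E_8)$&$8$&$-\I$ if $\ell\neq2$; ${\rm cox}(A_8)$, of order $9$, if $\ell=2$\\
\hline
\end{tabular}
\medskip
\caption{Elements of order prime to $\ell$ that fix at most a line.}\label{tb:elements}
\end{table}

\subsection{The bound and the extremal orbits}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Suppose that $n\geq2r+3$, or that $n=2r+2$ and $r\geq3$. By \eqref{eq:data},
\[
R\geq n-r\geq\max(5,r+2).
\]
No $G_i$ is scalar, because $1\leq k_i\leq r<R$.

Assume that $\Gamma$ is primitive. Lemma \ref{lm:prim} gives $\sum k_i=R+r\leq4r<2n$, so some $k_i$ equals $1$. Lemma \ref{lm:refl} then gives $R\leq r+1$, a contradiction. Thus $\Gamma$ is imprimitive, and Lemma \ref{lm:imprim} shows that $n=2r+2$. This proves the bound.

We are now in the equality case of Lemma \ref{lm:imprim}. All $\zeta_i$ equal $-1$, so $\lambda=-1$. The action on the $m=r+2$ lines defines a rational function $f=P_0/P_1$ of degree $m$, with one simple critical point over each $a_i$ and no others. Choose the coordinate $z$ so that $\deg P_1=m$.

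The local system of $G$ is $f_*\mathbb L$, where $\mathbb L$ has rank one. By the description of the $G_i$, the monodromy of $\mathbb L$ is trivial at all points over the $a_i$. Since $G_1\cdots G_n=-\I$, it is $-1$ at the $m$ poles of $f$. So $m$ is even and $\mathbb L$ is the local system of $\sqrt{P_1}$. By Theorem \ref{thm:katz}(iii) and the projection formula, the fibre at $y$ of the local system of $A\simeq\MC_{-1}(G)$ is the first cohomology of the $z$-sphere with coefficients in the local system of
\[
\sqrt{P_1(f-y)}=\sqrt{P_0-yP_1},
\]
extended by $j_*$. This is $H^1$ of the curve \eqref{eq:pencil} at $x=y$.

Conversely, let $r\geq2$ be even and $m=r+2$. Take a rational function $f=P_0/P_1$ of degree $m$ with $2m-2$ distinct finite critical values, and define $\mathbb L$ as above. The monodromy of $f_*\mathbb L$ consists of $2m-2$ reflections in roots of $D_m$, with product $-\I$. These roots span $\C^m$, since the product fixes no non-zero vector. They do not split into two mutually orthogonal sets, since the cover is connected and $m\geq3$. So the tuple is irreducible and lies in $\mathcal T_{-1}$. By Section \ref{sec:finite}, its middle convolution lies in $\mathcal S_{-1}$. It has rank $(2m-2)-m=r$ and $2r+2$ non-scalar entries.
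\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:class}]
Here all $\zeta_i$ equal $\lambda$. If $R=1$, then all $k_i=1$ and $r=n-1$. If $\Gamma$ is imprimitive, then $\lambda=-1$ by Lemma \ref{lm:imprim}. If $\Gamma$ is primitive and $R\geq2$, then some $G_i$ is not scalar and Lemma \ref{lm:prim} applies.

In the last case, Jordan's theorem bounds the index of the centre of $\Gamma$ in terms of $R\leq3r$. The centre has order at most $5R$, because all determinants are powers of $\lambda$. So for each $r$ there are finitely many such groups up to conjugation. As $n\leq2r+2$, there are finitely many tuples.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:av}]
Every irreducible constituent of $R^1\pi_*\C$ with a local monodromy of infinite order is admissible. If its rank is $r$, it has at most $2r+2\leq3r$ such poles. The ranks add up to at most $2g$, which gives the bound $6g$. If the generic fibre is simple, all constituents are Galois conjugate and have the same poles of infinite order. This gives the bound $4g+2$.

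The Jacobian of $w^2=(x-a_n)(P_0(z)-xP_1(z))$, with $P_0/P_1$ of degree $2g+2$ and critical values $a_1,\dots,a_{4g+2}$, attains the second bound. Such a function exists by Riemann's existence theorem. A product of $g$ of these families of dimension one, with disjoint sets of poles, attains the first.
\end{proof}

\section{Outlook}

Theorem \ref{thm:bound} suggests a form of Tykhyy's conjecture in higher rank. Is the number of non-scalar matrices at most $2r+2$ for every finite orbit whose monodromy group is Zariski dense in a connected simple group acting irreducibly on $\C^r$? For $r=2$ the answer is yes \cite{LLL,BM}.

Our method does not reach this question, for two reasons. If all $M_i$ have finite order, some Galois conjugates may be unitary, and their middle convolutions need not be. At a pole that is not isotypic, the parabolic degree of a subbundle is no longer determined by its degree and rank, so the proof of Proposition \ref{prop:split} breaks down. The first case to examine is that of unipotent monodromy at all poles but one, which in rank two is the setting of \cite{DM}.

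\appendix
\section{Elements of primitive groups}

An \emph{$\ell'$-element} is an element of order prime to $\ell$. We use three known results.
\begin{enumerate}
\item[(a)] Every non-abelian finite simple group is generated by an involution and an element of prime order \cite{King}.
\item[(b)] Every non-abelian finite simple group other than ${\rm PSU}_3(3)$ is generated by three involutions \cite{MSW}.
\item[(c)] A finite $\ell$-group $P$ has a characteristic subgroup $C$ such that $C/Z(C)$ is elementary abelian and every non-trivial $\ell'$-automorphism of $P$ is non-trivial on $C$ (Thompson, see \cite[Theorem 5.3.11]{Gor}).
\end{enumerate}

\begin{lemma}\label{lm:three}
Let $\Gamma\subset\GL(U)$ be a finite, irreducible and primitive group with $\dim U\geq2$, and let $\ell\in\{2,3,5\}$. Then $\Gamma$ contains three $\ell'$-elements, not necessarily distinct, with no common non-zero fixed vector.
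\end{lemma}

\begin{proof}
Suppose first that $\Gamma$ has a component $L$, that is, a quasi-simple subnormal subgroup. The product $N$ of all components is normal in $\Gamma$, so it acts as a multiple of one irreducible representation. The fixed space $U^L$ is $N$-invariant, because $L$ is normal in $N$. If it were non-zero, $L$ would act trivially on that irreducible representation, hence on $U$. So $U^L=0$.

By (a), $L/Z(L)=\langle u,v\rangle$, where $u^2=1$ and $v$ has prime order $p$. The prime $p$ is odd, since the group is not dihedral. There are three cases:
\begin{itemize}
\item If $p\neq\ell$, then $v$ and $v^u$ generate a normal subgroup, hence the whole group.
\item If $p=\ell=3$, the same holds for $u$, $u^v$ and $u^{v^2}$.
\item If $p=\ell=5$, then (b) applies, because $5$ does not divide $|{\rm PSU}_3(3)|$.
\end{itemize}
So $L/Z(L)$ is generated by three $\ell'$-elements. They lift to $\ell'$-elements of $L$, and the lifts generate $L$ because $L$ is perfect. This settles the first case.

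Suppose now that $\Gamma$ has no component. Then its Fitting subgroup contains its own centralizer. If $O_p(\Gamma)\neq1$ for some prime $p\neq\ell$, the centre of $O_p(\Gamma)$ contains a non-trivial scalar $\ell'$-element and we are done. So assume that the Fitting subgroup is $P=O_\ell(\Gamma)$.

Irreducible representations of $\ell$-groups are monomial, so $\Gamma$ is not an $\ell$-group and contains an $\ell'$-element $h\neq1$. It does not centralize $P$, so it acts non-trivially on the subgroup $C$ given by (c). The centre $Z(C)$ is abelian and normal in $\Gamma$, hence scalar. By coprime action, $h$ acts non-trivially on $\overline C=C/Z(C)$.

The commutator defines a non-degenerate $h$-invariant pairing $\overline C\times\overline C\to Z(C)$. The group $\overline C$ is the orthogonal direct sum of the fixed subgroup of $h$ and of $[\overline C,h]\neq1$, so the pairing is non-degenerate on $[\overline C,h]$. Every element of $[\overline C,h]$ is the class of a commutator $[u,h]$ with $u\in C$. Hence there are $u,v\in C$ such that $[[u,h],[v,h]]$ is a non-trivial scalar. This scalar lies in $\langle h,h^u,h^v\rangle$, so these three elements have no common non-zero fixed vector.
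\end{proof}

\end{document}
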